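\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The value $\zeta_Q(2)$ for the non-commutative harmonic oscillator\\
by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
Ochiai expressed the value at $s=2$ of the spectral zeta function of the
non-commutative harmonic oscillator by the square of a hypergeometric
function. We give a short proof which starts from the operator itself.
One rational change of variables splits the relevant double integral into
a product of two Euler integrals, and this accounts for the square.

\section{Introduction}

Let $\alpha,\beta>0$ with $\alpha\beta>1$, and put
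\[
A=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix},\qquad
J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
H=\frac{-\partial_x^2+x^2}{2}.
\]
Parmeggiani and Wakayama \cite{PW} introduced the non-commutative harmonic
oscillator
\[
Q=AH+J\Bigl(x\partial_x+\frac12\Bigr).
\]
It is self-adjoint on $L^2(\R)^{\oplus2}$, and its spectrum consists of
eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$.
We are concerned with the value at $s=2$ of
\[
\zeta_Q(s)=\sum_{n=1}^\infty\lambda_n^{-s}.
\]
Building on the work of Ichinose and Wakayama \cite{IW}, Ochiai \cite{O}
proved that
\begin{equation}\label{eq:main1}
\zeta_Q(2)=\frac{\pi^2}{4}\,
\frac{(\alpha^{-1}+\beta^{-1})^2+(\alpha^{-1}-\beta^{-1})^2F^2}
{1-\alpha^{-1}\beta^{-1}},
\qquad
F={}_2F_1\Bigl(\frac14,\frac34;1;\frac1{1-\alpha\beta}\Bigr),
\end{equation}
and that $F$ may be replaced by a complete elliptic integral of the first
kind,
\begin{equation}\label{eq:main2}
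F=\frac1{2\pi}\int_0^{2\pi}
\frac{d\theta}{\sqrt{1+(\cos\theta)/\sqrt{1-\alpha\beta}}}.
\end{equation}
Here ${}_2F_1$ and the outer square root take their principal values.

The known proof runs as follows (see also the summary in
\cite[Remark~5.6]{K}). The heat kernel of $H$ reduces $\zeta_Q(2)$ to a
double integral. This is expanded in a series, whose coefficients are shown
to obey a three-term recurrence, so that their generating function solves a
Heun-type equation \cite{IW}. In \cite{O} that equation is transformed into
Gauss's equation, the series is resummed as a ${}_3F_2$, and the identities
of Clausen and Pfaff give (\ref{eq:main1}). A quadratic transformation then
gives (\ref{eq:main2}). The integral expression has since been extended to
all $\zeta_Q(k)$, $k\ge2$, in \cite{K}, \cite{KW}, and studied further in
\cite{N}, \cite{WZ}.

We shall prove (\ref{eq:main1}), for all $\alpha\beta>1$ at once, by
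evaluating the double integral directly. All the steps from the series
expansion to Pfaff's identity are replaced by the substitution
(\ref{eq:sub}) below, which separates the variables. It is a deformation of
the substitution used by Beukers, Kolk and Calabi \cite{BKC} to compute
$\zeta(2)$, and to our knowledge it has not been applied to this problem
before. The only formulae on special functions that we quote are Mehler's
formula and Euler's integral for ${}_2F_1$.

Section~2 derives the double integral. Its result and its method are those
of \cite{IW} (see also \cite[Section~2]{KW}); we give full proofs so that
nothing has to be assumed from these papers. Section~3 contains the change
of variables and the proofs of (\ref{eq:main1}) and (\ref{eq:main2}).

\section{An expression by a double integral}

Put $\gamma=1/\sqrt{\alpha\beta}$ and
$a=\gamma/\sqrt{1-\gamma^2}$, so that $-a^2=1/(1-\alpha\beta)$.
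The eigenvalues of $H$ on $L^2(\R)$ are $\frac12,\frac32,\dots$, so
$H^{-1}$ has a real kernel $G\in L^2(\R^2)$. We define
\[
I(a)=\iint_{\R^2}G(x,y)^2\cos\bigl(a(x^2-y^2)\bigr)\,dx\,dy,
\]
and allow also $a=0$ in this definition.

\begin{lemma}\label{lem}
\[
\zeta_Q(2)=
\frac{(\alpha^{-1}+\beta^{-1})^2I(0)+(\alpha^{-1}-\beta^{-1})^2I(a)}
{2(1-\gamma^2)}.
\]
\end{lemma}
Proof:
Since $A^{-1/2}JA^{-1/2}=\gamma J$ and $J^2=-1$, completing the square gives
\[
A^{-1/2}QA^{-1/2}
=-\frac12(\partial_x-\gamma xJ)^2+\frac{1-\gamma^2}{2}x^2 .
\]
Take $(1-\gamma^2)^{1/4}x$ as the new variable, and call it $x$ again.
The rotation matrix $U=e^{ax^2J/2}$ satisfies
$U\partial_xU^{-1}=\partial_x-axJ$. Hence $Q$ is unitarily equivalent to
\[
\sqrt{1-\gamma^2}\;A^{1/2}UHU^{-1}A^{1/2}.
\]
(The computation takes place on the Schwartz space. This space is a core
for $H$ and is mapped onto itself by the bounded invertible operator
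$U^{-1}A^{1/2}$, so the equivalence holds for the self-adjoint closures.)
The inverse of the last operator has the kernel
\[
\frac{G(x,y)}{\sqrt{1-\gamma^2}}\,A^{-1/2}e^{\phi J}A^{-1/2}
=\frac{G(x,y)}{\sqrt{1-\gamma^2}}
\begin{bmatrix}\alpha^{-1}\cos\phi&-\gamma\sin\phi\\
\gamma\sin\phi&\beta^{-1}\cos\phi\end{bmatrix},
\qquad \phi=\frac{a(x^2-y^2)}2 .
\]
The squares of the four entries in the brackets add up to
\[
\tfrac12(\alpha^{-1}+\beta^{-1})^2
+\tfrac12(\alpha^{-1}-\beta^{-1})^2\cos2\phi .
\]
As $\zeta_Q(2)$ is the squared Hilbert--Schmidt norm of $Q^{-1}$,
integration over $x$ and $y$ proves the lemma.
QED

\begin{proposition}\label{prop}
For $a\ge0$,
\begin{equation}\label{eq:double}
I(a)=\frac14\int_0^1\!\!\int_0^1
\frac{(uv)^{1/4}}{\sqrt{(1-\sqrt{uv})^2+a^2(1-u)(1-v)}}\,
\frac{du\,dv}{uv}.
\end{equation}
\end{proposition}
Proof:
We have $G=\int_0^\infty K_s\,ds$, where $K_s$ is the kernel of $e^{-sH}$.
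In the coordinates $\xi=(x+y)/\sqrt2$, $\eta=(x-y)/\sqrt2$, Mehler's
formula (the Poisson kernel for Hermite polynomials,
\cite[Section~6.1]{AAR}) reads
\[
K_s(x,y)=\frac1{\sqrt{2\pi\sinh s}}
\exp\Bigl(-\frac{\xi^2}2\tanh\frac s2-\frac{\eta^2}2\coth\frac s2\Bigr),
\]
and $x^2-y^2=2\xi\eta$.
Insert $G^2=\iint K_sK_t\,ds\,dt$ into $I(a)$. Fubini's theorem applies
because $K_s>0$ and $G\in L^2$. For $p,q>0$, integration in $\eta$ and
then in $\xi$ gives
\[
\iint_{\R^2}e^{-(p\xi^2+q\eta^2)/2}\cos(2a\xi\eta)\,d\xi\,d\eta
=\frac{2\pi}{\sqrt{pq+4a^2}}.
\]
In our case $p=\tanh\frac s2+\tanh\frac t2$ and
$q=\coth\frac s2+\coth\frac t2$, so that
$pq\sinh s\sinh t=4\sinh^2\frac{s+t}2$. Therefore
\[
I(a)=\int_0^\infty\!\!\int_0^\infty
\frac{ds\,dt}{\sqrt{4\sinh^2\frac{s+t}2+4a^2\sinh s\sinh t}},
\]
which is (\ref{eq:double}) with $u=e^{-2s}$, $v=e^{-2t}$.
QED

\section{Evaluation of the special value}

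We now separate the variables in (\ref{eq:double}).

\begin{theorem}\label{thm}
For $a\ge0$,
\[
I(a)=\frac{\pi^2}2\,{}_2F_1\Bigl(\frac14,\frac34;1;-a^2\Bigr)^2 .
\]
\end{theorem}
Proof:
On the triangle $0<z<w<1$ put
\begin{equation}\label{eq:sub}
u=\frac{z(1+a^2w)}{w(1+a^2z)},\qquad v=\frac{1-w}{1-z}.
\end{equation}
Then $u$, $v$ and
\[
1-u=\frac{w-z}{w(1+a^2z)},\qquad 1-v=\frac{w-z}{1-z}
\]
are positive. Conversely, let $0<u,v<1$ be given. The second equation in
(\ref{eq:sub}) says $w=1-v+vz$, which lies in $(z,1)$ whenever $0<z<1$.
The first then becomes $z(1+a^2w)-uw(1+a^2z)=0$. The left side is a
polynomial in $z$ of degree at most two, negative at $z=0$ and positive at
$z=1$, so it has exactly one root in $(0,1)$. Thus (\ref{eq:sub}) maps the
triangle bijectively onto the open unit square.

Write
\[
X=w(1+a^2w)(1-z),\qquad Y=z(1+a^2z)(1-w),\qquad D=w(1+a^2z)(1-z).
\]
On the triangle we have $X>Y>0$. From
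\[
\frac{du}u=\frac{dz}{z(1+a^2z)}-\frac{dw}{w(1+a^2w)},\qquad
\frac{dv}v=\frac{dz}{1-z}-\frac{dw}{1-w}
\]
we read off the area element
\[
\frac{du\,dv}{uv}=\Bigl(\frac1Y-\frac1X\Bigr)dz\,dw .
\]
Next, $uvD=z(1+a^2w)(1-w)$. Hence $XY=uvD^2$, and
\begin{align*}
(X-D)+(Y-uvD)&=a^2(w-z)\bigl(w(1-z)-z(1-w)\bigr)\\
&=a^2(w-z)^2=a^2(1-u)(1-v)D .
\end{align*}
These two relations show that
\[
(uv)^{1/4}=\frac{(XY)^{1/4}}{\sqrt D},\qquad
(1-\sqrt{uv})^2+a^2(1-u)(1-v)=\frac{(\sqrt X-\sqrt Y)^2}{D}.
\]
So (\ref{eq:double}) becomes
\begin{align*}
4I(a)&=\iint_{0<z<w<1}\frac{(XY)^{1/4}}{\sqrt X-\sqrt Y}\,
\frac{X-Y}{XY}\,dz\,dw\\
&=\iint_{0<z<w<1}\bigl(X^{-1/4}Y^{-3/4}+X^{-3/4}Y^{-1/4}\bigr)\,dz\,dw .
\end{align*}
Exchanging $z$ and $w$ exchanges $X$ and $Y$. The two terms therefore
combine into the integral of $X^{-1/4}Y^{-3/4}$ over the whole square
$0<z,w<1$, and this is a product:
\[
4I(a)=\int_0^1\frac{dz}{z^{3/4}(1-z)^{1/4}(1+a^2z)^{3/4}}
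\int_0^1\frac{dw}{w^{1/4}(1-w)^{3/4}(1+a^2w)^{1/4}} .
\]
By Euler's integral \cite[Theorem~2.2.1]{AAR},
\[
\int_0^1z^{b-1}(1-z)^{-b}(1+a^2z)^{b-1}\,dz
=\frac{\pi}{\sin\pi b}\,{}_2F_1(1-b,b;1;-a^2)\qquad(0<b<1).
\]
The two factors are the cases $b=\frac14$ and $b=\frac34$, so both are
equal to $\sqrt2\,\pi\,{}_2F_1(\frac14,\frac34;1;-a^2)$.
QED

\begin{remark}
For $a=0$, $z=\sin^2\theta$ and $w=\cos^2\psi$, the map (\ref{eq:sub}) is
$\sqrt u=\sin\theta/\cos\psi$, $\sqrt v=\sin\psi/\cos\theta$, which is the
substitution of \cite{BKC}. In general each equation in (\ref{eq:sub})
relates $z$ to $w$ by a M\"obius transformation, so $z$ is a fixed point of
a product of two such transformations. This choice is suggested by the
holomorphic model of the oscillator representation, in which heat
semigroups act through M\"obius transformations; see \cite{N} for that
model.
\end{remark}

\begin{remark}
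The numbers $J_n$ of \cite{IW} are the coefficients in the expansion
$I(a)=\sum_{n\ge0}\binom{-1/2}{n}J_na^{2n}$ at $a=0$; see
\cite[Remark~5.6]{K}. The series $g(a)$ of \cite{O} is thus the Taylor
series of $I(a)/I(0)$, and Theorem~\ref{thm} also gives the identity
$g(a)={}_2F_1(\frac14,\frac34;1;-a^2)^2$ of \cite[Theorem~4]{O}.
\end{remark}

By Theorem~\ref{thm} we have $I(0)=\pi^2/2$ and $I(a)=\pi^2F^2/2$.
With these values, Lemma~\ref{lem} is the formula (\ref{eq:main1}).

It remains to check (\ref{eq:main2}). We have
$1/\sqrt{1-\alpha\beta}=\pm ia$, and the shift $\theta\mapsto\theta+\pi$
shows that the sign does not matter. For $|a|<1$ integrate the binomial
series term by term. Odd powers of $\cos\theta$ have mean zero, and
$\cos^{2n}\theta$ has mean $(2n)!/(4^nn!^2)$. With
$(c)_n=c(c+1)\cdots(c+n-1)$ we have
$(\frac12)_{2n}=4^n(\frac14)_n(\frac34)_n$, and so
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{1+ia\cos\theta}}
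=\sum_{n=0}^\infty\frac{(\frac12)_{2n}}{4^nn!^2}(-a^2)^n
={}_2F_1\Bigl(\frac14,\frac34;1;-a^2\Bigr).
\]
The first and last members are real-analytic in $a\in\R$, hence they agree
for all real $a$. This proves (\ref{eq:main2}).

\end{document}
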